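\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Definitions and Notation}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Gaps in the black spectrum of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A black and white coloring of the vertices of a cubic graph is {\bf Valid} if no monochromatic component has more than two vertices. The {\bf Black spectrum} of the graph is the set of sizes of the black class over all valid colorings. Hao, Luo and M\'a\v{c}ajov\'a proved that consecutive members of the spectrum differ by at most two. They conjectured that the spectrum of a connected cubic graph on $n$ vertices is an interval, from which only $n/2$ may be missing. We disprove this.

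A valid coloring can be viewed as a flow with an excess of $\pm1$ at every vertex, resembling Tarsi's bounded excess flows. This bounds the black class by $3n/5$, and we look at graphs which attain the bound. For every even $N$ we construct a connected cubic graph on $10N$ vertices whose spectrum is $\{4N,\dots,6N\}\setminus\{4N+1,6N-1\}$. The first of these has $20$ vertices. Our main result is that short cycles are not the cause: there are connected cubic graphs of arbitrarily large girth whose spectrum contains $3n/5$ but not $3n/5-1$. The gap in the spectrum of the Petersen graph is the smallest instance of this phenomenon.
\end{abstract}

\section{Introduction}
\subsection{Preliminaries}

Graphs are finite and simple unless called multigraphs. No prior knowledge of nowhere-zero flows is needed.

\begin{notation}\leavevmode
\begin{itemize}
\item A {\bf Coloring} $\Psi$ of a cubic graph $G=(V,E)$ makes every vertex black or white. We write $n=|V|$, and $b(\Psi)$ for the number of black vertices.
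\item $\Psi$ is {\bf Valid} if every vertex has at most one neighbor of its own color. Equivalently, every vertex differs in color from the majority of its three neighbors.
\item The {\bf Black spectrum} of $G$ is
\[{\cal S}(G)=\{b(\Psi):\Psi\mbox{ is a valid coloring of }G\}.\]
Exchanging the colors shows that it is symmetric about $n/2$.
\item For $A\subseteq V$ we use the notation of \cite{tarsi}: $d(A)$ is the number of edges which leave $A$, $\delta(A)$ is the number of black vertices in $A$ minus the number of white ones, and $\Delta(A)=|\delta(A)|$.
\end{itemize}
\end{notation}

A valid coloring with $b=n/2$ is called an external bisection in \cite{bl} and a $4$-weak bisection in \cite{emt,tarsi}. The Petersen graph has none. Neither do the members of an infinite family of cubic graphs with bridges, found by Esperet, Mazzuoccolo and Tarsi \cite{emt}. Mamleev and Shapko \cite{ms} recently proved that ${\cal S}(G)$ always meets $\{n/2-1,n/2,n/2+1\}$. Independently, Hao, Luo and M\'a\v{c}ajov\'a obtained more:

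\begin{theorem}[{\cite[Theorem 2.1]{hlm}}]\label{hlmthm}
In a graph of maximum degree at most three, consecutive members of the black spectrum differ by at most two.
\end{theorem}

On the basis of computer experiments they proposed that a gap can only occur at the center:

\begin{conjecture}[{\cite[Conjecture 4.1]{hlm}}]\label{conj}
If $G$ is a connected cubic graph, then ${\cal S}(G)$ is an interval of integers, possibly with $n/2$ removed.
\end{conjecture}

Conjecture 4.1 of \cite{hlm} has a second clause, which says when $n/2$ can be missing. That clause is the revised Ban--Linial Conjecture of \cite{emt}, and we do not address it.

We disprove Conjecture \ref{conj} by an explicit family (Theorem \ref{explicit}), and then show that no lower bound on the girth restores it (Theorem \ref{girth}).

\subsection{The excess of a valid coloring}

Tarsi \cite{tarsi} encodes a coloring with small monochromatic components by a flow that may violate conservation by a bounded amount at each vertex. In proving that orientable $k$-weak bisections yield such flows, he shows that
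\[(2k-3)\Delta(A)\leq(k-2)d(A)+(k-3)|A|.\]
We record the case $k=4$, for colorings which are not bisections, together with its exact slack.

Call a vertex {\bf Exceptional} if it is black with no black neighbor, or white with a white neighbor.

\begin{theorem}\label{excess}
Let $\Psi$ be a valid coloring of a cubic graph, with $\eta$ exceptional vertices. Then $5\Delta(A)\leq2d(A)+|A|$ for every $A\subseteq V$, and
\[b(\Psi)=\frac{3n-\eta}{5}.\]
In particular, ${\cal S}(G)\subseteq[2n/5,\,3n/5]$.
\end{theorem}

\begin{proof}
Send two units along every bichromatic edge, from its black end to its white end. Prescribe a net outflow of $5$ at black vertices and of $-5$ at white ones. Let the excess $\varepsilon(v)$ be the actual net outflow at $v$ minus the prescribed one.

The actual net outflow is $4$ or $6$ at a black vertex, and $-6$ or $-4$ at a white one. So $\varepsilon(v)=1$ if $v$ is exceptional and $\varepsilon(v)=-1$ otherwise. Summing over $A$ gives
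\[\Big|5\delta(A)+\sum_{v\in A}\varepsilon(v)\Big|\leq2d(A),\]
which implies the inequality. For $A=V$ it reads $5(2b-n)=n-2\eta$.
\end{proof}

\begin{definition}
A valid coloring is {\bf Saturated} if it has no exceptional vertex, that is, if $b=3n/5$.
\end{definition}

In a saturated coloring the white vertices are independent and the black ones induce a perfect matching. Such a matching is also known as an efficient edge dominating set \cite{gssh}.

By Theorem \ref{excess}, a coloring with $b=3n/5-1$ has exactly five vertices whose excess has the opposite sign to all the rest. That is very little room, however large the graph is. All our counterexamples have a saturated coloring but no coloring of this second kind.

\section{A family with a known spectrum}
\subsection{Terminology}

\begin{notation}\leavevmode
\begin{itemize}
\item A {\bf Pair} is a set of two non-adjacent vertices. To {\bf join} two pairs is to add two disjoint edges between them.
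\item A {\bf Square} is a $4$-cycle. Its two pairs of opposite vertices are its {\bf Sides}.
\item A {\bf Chain} between pairs $P$ and $P'$ consists of two new squares $Q$ and $Q'$. We join $P$ to one side of $Q$, the other side of $Q$ to one side of $Q'$, and the other side of $Q'$ to $P'$. The sides joined to $P$ and to $P'$ are the {\bf End sides} of the chain.
\item A colored pair is {\bf Split} if its vertices differ in color, and {\bf Uniform} otherwise.
\end{itemize}
\end{notation}

Let $N\geq2$ be even. The graph $D_N$ is built from disjoint pairs $P_1,\dots,P_N$, with indices modulo $N$:
\begin{itemize}
\item For $1\leq i\leq N$, put a chain between $P_i$ and $P_{i+1}$. When $N=2$ this gives two chains between $P_1$ and $P_2$.
\item For $1\leq i\leq N/2$, join $P_i$ to $P_{i+N/2}$.
\end{itemize}
The result is a simple connected cubic graph with $2N$ squares and $10N$ vertices.

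\subsection{The spectrum of $D_N$}

\begin{theorem}\label{explicit}
${\cal S}(D_N)=\{4N,4N+1,\dots,6N\}\setminus\{4N+1,\,6N-1\}$.
\end{theorem}

For example, $D_2$ has $20$ vertices and ${\cal S}(D_2)=\{8,10,12\}$.

\begin{lemma}\label{split}
In a valid coloring of $D_N$ every square has exactly two black vertices, and the number of split pairs among $P_1,\dots,P_N$ is not one.
\end{lemma}

\begin{proof}
Any three vertices of a square form a path, so they do not share a color. Hence the square has two vertices of each color, and there are two possibilities. Either both sides are uniform and the square is colored alternately, or both sides are split. In the second case every vertex of the square has a neighbor of its own color inside the square. All four edges leaving the square are then bichromatic, so both pairs joined to it are split.

Suppose that $P_i$ is split. Three pairs are joined to it. If all three were uniform, the two vertices of $P_i$ would see the same majority color, and would therefore have the same color. So one of the three is split. If it is $P_{i+N/2}$ we are done. Otherwise it is an end side of a chain. Applying the previous paragraph to the two squares of that chain in turn, we find that the pair at its other end is split.
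\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
By Lemma \ref{split}, $b=4N+j$, where $j$ is the number of black vertices in $P_1\cup\dots\cup P_N$. If $j=1$ or $j=2N-1$ then exactly one $P_i$ is split, which is impossible. It remains to realize the other values $0\leq j\leq2N$.

A vertex of an alternately colored square has two neighbors of the opposite color, whatever happens outside the square. The two squares of a chain can be colored alternately and independently. So the two end sides of a chain can be made uniform, with any colors we wish.

{\bf Even $j$.} Make every $P_i$ uniform, with $j/2$ of them black. Color all squares alternately, so that each end side is opposite in color to the pair $P_i$ to which it is joined. Every vertex now has two neighbors of the opposite color.

{\bf Odd $j$, $3\leq j\leq2N-3$.} Here $N\geq4$. Split $P_1,P_2,P_3$. If $N=4$, do it so that the two edges between $P_1$ and $P_3$ are bichromatic. Make the other $P_i$ uniform, with $(j-3)/2$ of them black.

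In the chains between $P_1,P_2$ and between $P_2,P_3$, split all sides so that every edge leaving a square is bichromatic. This is possible because the two sides of a square can be split independently. Each vertex of these squares has exactly one neighbor of its own color.

Color all other squares alternately. An end side joined to a uniform $P_i$ gets the color opposite to that of $P_i$. For $i\in\{1,3\}$, one end side joined to $P_i$ is still uncolored. If $N>4$, give it the color opposite to that of the uniform pair $P_{i+N/2}$. If $N=4$, give it either color.

The vertices of $P_2$ and of the uniform $P_i$ have two neighbors of the opposite color in their two chains. A vertex of $P_1$ or $P_3$ has one such neighbor in its split chain, and at least one among its other two neighbors. So the coloring is valid.
\end{proof}

\section{The spectrum can have a gap at any girth}

The graphs $D_N$ get their rigidity from short cycles, as do the graphs of \cite{emt}. We now show that the shortage of excess is enough by itself.

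\begin{theorem}\label{girth}
For every $g$ there are arbitrarily large connected cubic graphs $G$, of girth at least $g$, such that
\[\frac{2n}5,\ \frac{3n}5\in{\cal S}(G)\qquad\mbox{and}\qquad\frac{2n}5+1,\ \frac{3n}5-1\notin{\cal S}(G).\]
\end{theorem}

\subsection{One step below a saturated coloring}

\begin{notation}\leavevmode
\begin{itemize}
\item $K$ is a connected cubic graph on $t$ vertices, where $4$ divides $t$. It has $h=3t/2$ edges, an even number.
\item Subdivide every edge of $K$ once. The new vertices are called {\bf Links}, and we identify them with the edges of $K$.
\item A {\bf Pairing} $\mu$ is a partition of the links into sets of size two. The members of such a set are {\bf Partners}.
\item $G(K,\mu)$ is the subdivision of $K$ with an edge added between every two partners. It is connected and cubic, with $n=5t/2$. Coloring the links black and the vertices of $K$ white gives a saturated coloring.
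\item For a set $Y$ of edges of $K$, $P(Y)$ is the set of edges outside $Y$ which meet a vertex of degree two in $Y$.
\end{itemize}
\end{notation}

\begin{lemma}\label{step}
Suppose that $G(K,\mu)$ has girth at least $g$ and has a valid coloring with $b=3n/5-1$. Let $Y$ be the set of white links in that coloring, and let $m=|Y|$. Then:
\begin{enumerate}
\item Exactly two vertices of $K$ have odd degree in $Y$.
\item $|P(Y)|\geq m-3$.
\item $m>g/3$.
\item The partner of every member of $P(Y)$ belongs to $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_i$ be the number of vertices of $K$ with degree $i$ in $Y$. A vertex of $K$ is black if and only if at least two of its links are white. So the set $X$ of black vertices of $K$ has size $d_2+d_3$. Since $b=h-m+|X|$ and $h=3n/5$, we have $|X|=m-1$. Together with $2m=d_1+2d_2+3d_3$ this gives $d_1+d_3=2$, which is (1).

A member of $P(Y)$ is a black link with a black neighbor in $X$. Its other two neighbors must be white. Hence its partner is in $Y$, which is (4), and only one of its ends is in $X$. It follows that
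\[|P(Y)|=d_2=m-\tfrac12(d_1+3d_3)\geq m-3,\]
which is (2).

If $m=1$, then $X$ is empty and the white link has two white neighbors. So $m\geq2$. Consider the subgraph of $G(K,\mu)$ induced by $X\cup Y\cup P(Y)$. It contains the $3|X|$ edges at $X$, and $|P(Y)|$ edges between partners. Its number of edges therefore exceeds its number of vertices by at least $2|X|-m=m-2\geq0$, so it contains a cycle. As $|P(Y)|\leq|X|$, it has fewer than $3m$ vertices. This proves (3).
\end{proof}

Call $Y$ a {\bf Candidate} if it satisfies (1), (2) and (3). These conditions do not involve $\mu$. A pairing {\bf realizes} the candidate if (4) holds as well. We shall find a pairing of large girth which realizes no candidate.

\subsection{Counting the candidates}

From now on $K$ has girth at least $g$.

\begin{lemma}\label{count}
There are at most $t^2\,2^{t/2}$ candidates. For $m\leq t$, the number of candidates with $m$ edges is at most
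\[2t\,2^m\left(\frac{12g^2t}{m}\right)^{m/g}.\]
\end{lemma}

\begin{proof}
The edge sets with two prescribed odd vertices form a coset of the cycle space of $K$, which has dimension $h-t+1=t/2+1$. There are $\binom t2$ choices of the two vertices, and the first bound follows.

For the second bound, remove from $Y$ a path between its two odd vertices. What remains is a union of $c\leq m/g$ vertex-disjoint cycles. We can describe $Y$ by the following data:
\begin{itemize}
\item the first vertex of the path ($t$ choices);
\item a set of starting vertices, one on each cycle (at most $\binom tc$ choices);
\item the lengths of the cycles, which determine the length of the path (at most $\binom mc$ choices);
\item $c+1$ non-backtracking walks of total length $m$ (at most $(3/2)^{c+1}2^m$ choices).
\end{itemize}
Use the standard bound $\sum_{c\leq k}\binom sc\leq(es/k)^k$, valid for $0<k\leq s$, with $k=m/g$ and $s\in\{t,m\}$. The total is at most
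\[t\,2^m\left(\frac32\right)^{m/g+1}\left(\frac{etg}m\right)^{m/g}(eg)^{m/g},\]
and $3e^2/2<12$.
\end{proof}

\subsection{Random pairings of large girth}

Let $\Omega$ be the set of pairings $\mu$ for which $G(K,\mu)$ has girth at least $g$. Put $L=6\cdot2^g$, and assume $h>L$. The next lemma uses an edge exchange which goes back to Erd\H{o}s and Sachs \cite{es}. Its use for estimating probabilities is the switching method; see McKay \cite{mckay}.

\begin{lemma}\label{switch}
$\Omega$ is not empty. Let $\mu$ be uniformly distributed in $\Omega$, and condition on $i$ prescribed sets of partners belonging to $\mu$, where $2i+L<h$. Then any two further links are partners with probability at most $1/(h-2i-L)$.
\end{lemma}

\begin{proof}
Consider a possibly incomplete pairing whose graph has girth at least $g$. Let $p$ and $q$ be two links which either are both unpaired, or are partners of each other. Call a link {\bf Far} if it, and its partner if it has one, are at distance at least $g$ from both $p$ and $q$. Fewer than $3\cdot2^{g-1}$ vertices lie at distance less than $g$ from a given vertex. So at most $L$ links are not far.

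Let $a$ be a far link with partner $a'$. Delete the edge $aa'$, and also $pq$ if it is present, and add $pa$ and $qa'$. We claim that the girth is still at least $g$. A cycle through a new edge contains a path of old edges of one of two kinds. It may run from $\{a,a'\}$ to $\{p,q\}$, and then its length is at least $g$. Otherwise it runs from $a$ to $a'$ and avoids $aa'$, and then its length is at least $g-1$. In both cases the cycle has length at least $g$.

The empty pairing has girth at least $g$. Take a largest partial pairing with that property, and suppose that it is incomplete. As $h$ is even, there are two unpaired links $p,q$. As $h>L$, there is a far link $a$. If $a$ is unpaired, we can add $pa$. Otherwise we perform the exchange above. Either way we get a larger partial pairing of girth at least $g$, a contradiction. So $\Omega\neq\emptyset$.

Now let $\Omega'$ consist of the members of $\Omega$ which contain the $i$ prescribed sets, and let $\Omega''$ consist of those which also contain $\{p,q\}$. For each member of $\Omega''$ there are at least $h-2i-L$ far links $a$ outside the prescribed sets. Each of them gives, by the exchange, a member of $\Omega'$. From that member we can recover $a$ and $a'$, as the partners of $p$ and $q$, and hence the original pairing. Therefore $(h-2i-L)|\Omega''|\leq|\Omega'|$.
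\end{proof}

Let $Y$ be a candidate with $m$ edges, and reveal the partners of $j$ members of $P(Y)$ one at a time. After $i$ of them have been found in $Y$, there remain $m-i$ members of $Y$ for the next one. By Lemma \ref{switch},
\[\tag{*}\Pr(\mu\mbox{ realizes }Y)\leq\prod_{i=0}^{j-1}\frac{m-i}{h-2i-L}\]
whenever $j\leq m-3$ and $2j+L<h$.

\subsection{Concluding the proof of Theorem \ref{girth}}

Increasing $g$ only strengthens the theorem. For $0<u\leq0.6$ put
\[\theta(u)=\frac{10}7\,u^{1-1/g}\,(12g^2)^{1/g}.\]
This function is increasing in $u$, and $\theta(0.6)\to6/7$ as $g\to\infty$. Fix $g\geq54$ so large that $\theta(0.6)\leq0.9$.

Connected cubic graphs of arbitrarily large girth exist \cite{es}, and their orders are unbounded. A connected double cover of such a graph has order divisible by four and no smaller girth. So we can choose $K$ with $t$ as large as we like. All limits below are taken as $t\to\infty$, with $g$ and $L$ fixed.

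\begin{claim}
The probability that $\mu$ realizes a candidate with $m\leq0.6t$ tends to zero.
\end{claim}

\begin{proof}
For large $t$ we have $h-L\geq1.4t\geq2m$. Each factor in (*) is then at most $m/(h-L)\leq u/1.4$, where $u=m/t$. Take $j=m-3$. By Lemma \ref{count}, the expected number of realized candidates with $m$ edges is at most
\[2t\,2^m\left(\frac{12g^2}u\right)^{m/g}\left(\frac u{1.4}\right)^{m-3}
=2t\left(\frac{1.4}u\right)^3\theta(u)^m\leq6t^4\,\theta(u)^m.\]

If $m<\sqrt t$, then $\theta(u)\leq t^{-1/3}$ for large $t$. A candidate has $m>g/3\geq18$, so each such term is at most $6t^{-2}$. If $m\geq\sqrt t$, the term is at most $6t^4\,0.9^{\sqrt t}$. There are at most $t$ terms, so their sum tends to zero.
\end{proof}

\begin{claim}
The probability that $\mu$ realizes a candidate with $m>0.6t$ tends to zero.
\end{claim}

\begin{proof}
The sets $Y$ and $P(Y)$ are disjoint, so $2m-3\leq h$. Take $j=\lfloor0.6t\rfloor-3$ in (*). For $i<j$ we have $h-2i-L\geq0.3t-L$, and hence
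\[\frac{m-i}{h-2i-L}\leq\frac{(h+3)/2-i}{h-2i-L}=\frac12+O(1/t).\]
Each of these candidates is therefore realized with probability $O(2^{-0.6t})$. By Lemma \ref{count} the total probability is $O(t^2\,2^{-0.1t})$.
\end{proof}

By the two claims, for large $t$ almost every $\mu\in\Omega$ realizes no candidate. For such a pairing, $G(K,\mu)$ is connected and has girth at least $g$. It has a saturated coloring, and by Lemma \ref{step} it has no valid coloring with $b=3n/5-1$. The statements about $2n/5$ and $2n/5+1$ follow by exchanging the colors. \qed

\medskip
{\bf Remark:} The Petersen graph is $G(K_4,\mu)$, where $\mu$ pairs each edge of $K_4$ with the edge disjoint from it. Its spectrum is $\{4,6\}$. For $n=10$ the three numbers $2n/5+1$, $n/2$ and $3n/5-1$ coincide. So its gap can be read as a gap next to the ends of the spectrum, and in that sense it is not sporadic.

\section{Open problems and concluding remarks}
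\subsection{A revised conjecture}

By Theorem \ref{hlmthm}, each gap that we have found is as wide as a gap can be. All of them lie next to an end of the spectrum. This suggests the following repair, which we have not proved.

\begin{conjecture}\label{revised}
Let $G$ be a connected cubic graph and let $M=\max{\cal S}(G)$. Every integer between $n-M$ and $M$ belongs to ${\cal S}(G)$, with the possible exceptions of $n/2$, $M-1$ and $n-M+1$.
\end{conjecture}

\subsection{A related example of degree four}

A valid coloring with $b=n/2$ splits a cubic graph into two isomorphic induced subgraphs. Ando conjectured that every cubic graph has some partition into two isomorphic induced subgraphs (see \cite{aglm}). Das, Pokrovskiy and Sudakov \cite{dps} proved this for large connected cubic graphs. Feinsilber \cite{fein} showed that the analogous statement fails for connected $d$-regular graphs of even order, for every $d\geq5$.

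The remaining degree is settled by a small example. Like the examples of \cite{fein}, it attaches a dense block to a triangle-free graph. Its proof does not use Theorem \ref{excess}.

\begin{proposition}
There is a connected $4$-regular graph on $14$ vertices whose vertex set has no partition into two parts inducing isomorphic subgraphs.
\end{proposition}

\begin{proof}
Take the complete graph on $\{x,y,z,p,q\}$ and replace the edge $pq$ by a path $p\,v\,w\,q$. Add a disjoint copy $H$ of $K_{3,4}$. Make $v$ adjacent to two of the vertices of degree three in $H$, and $w$ to the other two.

Suppose that the two color classes of some coloring induce isomorphic subgraphs. All triangles lie in $\{x,y,z,p,q\}$, so no two of them are disjoint. Hence no triangle is monochromatic. Up to symmetry, $x$ and $y$ are black and $z,p,q$ are white. Then $\{x,y\}$ is a black component on two vertices, so there is also a white component on two vertices.

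If $v$ or $w$ is white, it lies in the component of $z$, which has at least three vertices. So the white component on two vertices lies in $H$. As $H$ is complete bipartite, these are its only two white vertices. The black class then contains $K_{2,3}$, and with it a $4$-cycle. The only possible white cycle is $z\,p\,v\,w\,q$, which has length five. This is a contradiction.
\end{proof}

\subsection{Questions}

\begin{enumerate}
\item Short of Conjecture \ref{revised}, is the number of gaps in the spectrum of a connected cubic graph bounded by an absolute constant?
\item Can $M-1$ be missing when $M<3n/5$ and the girth is large?
\item Is $20$ the smallest order of a counterexample to Conjecture \ref{conj}?
\item Are there infinitely many connected $4$-regular graphs of even order with no partition into two isomorphic induced subgraphs?
\end{enumerate}

\end{document}
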